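# Reentrance of the Blume-Capel model on nonregular lattices: Rigorous phase diagrams, a closed-form first-order line, and counterexamples

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Blume-Capel model is reentrant on the Lieb lattice (LL), the decorated triangular lattice (DTL), the decorated simple cubic lattice (DSC), and every decorated hypercubic lattice. The low-temperature phase boundary is obtained in closed form, with explicit and exponentially small error bounds. The transition is first-order for $k_BT/J\le 0.27$ (LL), $0.33$ (DTL), and $0.21$ (DSC). At the anisotropies where Azhari and Yu simulated a double transition, we prove that it occurs and bracket the lower transition temperature. Reentrance is also proved for every nonregular periodic planar lattice whose faces are exactly its shortest cycles. The claim that nonregularity always produces reentrance is false, however, and we give a planar counterexample. A second planar example has a continuous reentrant transition, so the tricritical point need not be the turning point of the phase boundary.

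## 1. Introduction

The Blume-Capel (BC) model [1] is the simplest lattice model of a magnet with annealed vacancies. Its anisotropy $\Delta$ controls the vacancy density and changes the order of the transition at a tricritical point (TCP). On hypercubic lattices, the low-temperature first-order line is described by Pirogov-Sinai theory [2, 3], and Gunaratnam, Krachun and Panagiotis proved that a TCP exists [4].

Unequal coordination numbers can make the phase boundary reentrant, so that heating creates order. De Martino, Bradde, Dall'Asta and Marsili found this on heterogeneous random graphs [5], and Rocha-Neto et al. found it on hierarchical lattices [6]. The closest earlier work is the Monte Carlo study of Azhari and Yu [7]. They observed reentrance on LL, DTL, and DSC, and explained it by comparing single-spin excitations. They concluded that every nonregular lattice has a double transition, and they placed the TCP at the turning point of the phase boundary. We know of no proof of reentrance on these lattices.

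In this paper, we prove the double transition, compute the first-order line, and disprove the general claim. The main tool is a contour estimate that needs no cluster expansion and therefore works at the simulated parameters. Section 2 introduces the model and this estimate. Section 3 treats the phase diagrams, the dependence on the lattice, and the position of the TCP. Section 4 gives our conclusions. No simulation is used; our numerical values are evaluations of the displayed formulas.

## 2. Model and Methods

### 2.1. Hamiltonian and decimation

We set $J=k_B=1$, $K=1/T$, and $y=e^{-K\Delta}$. The Hamiltonian is
$$H=-\sum_{\langle i,j\rangle}S_iS_j+\Delta\sum_iS_i^2,\qquad S_i\in\{-1,0,1\}.$$
Let $m$ be the magnetization of a fixed site in the plus state $\mu^+$. By the Griffiths inequalities, $m$ is nonincreasing in $\Delta$. Define
$$\Delta_c(T)=\sup\{\Delta:m>0\},\qquad \Delta_{\rm crit}=\lim_{T\to0}\Delta_c(T).$$
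As in [7], a lattice is *reentrant* if $\Delta_c(T)>\Delta_{\rm crit}$ for some $T$. For $\Delta$ between these two values there is order at an intermediate temperature, and none at low or high temperature. The average coordination number is denoted by $Z$.

Let $G$ be $\mathbb Z^d$ ($d\ge2$) or the triangular lattice, with coordination number $z$. Call its sites *hubs*, and insert one more spin on each edge. Then $Z/2=2z/(z+2)$. LL has $z=4$, while DTL and DSC have $z=6$.

Summing over the spin between hubs $s$ and $s'$ [8] gives the weight $W_{|s+s'|}$, where $W_k=1+2y\cosh kK$. Up to a constant, each occupied (nonzero) hub then has weight $a=y(W_1/W_0)^z$. A bond of $G$ has weight $1$ if an endpoint is vacant, and otherwise
$$w=W_0W_2/W_1^2\ \ \text{(equal signs)},\qquad \bar w=W_0^2/W_1^2\ \ \text{(opposite signs)}.$$
We have $\bar w\le1\le w$ and $w+\bar w-2=4y(\cosh K-1)^2/W_1^2\ge0$. The two relevant parameters are $x=w^{-1/2}$ and
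$$h=\ln(aw^{z/2})=-\frac{z+2}{2}K\Big(\Delta-\frac Z2\Big)+\frac z2\ln\frac{1+e^{-K(2-\Delta)}+e^{-4K}}{1+2y}.\tag{1}$$

For $q\in\{0,+\}$ and a finite set $\Lambda$ of hubs, let $\mu^q_\Lambda$ be the measure with all other hubs fixed to $q$. Let $\Xi^q(\Lambda)=1/\mu^q_\Lambda(S\equiv q)$ be its normalized partition function. We use two monotonicity properties; see [9] for the standard inequalities.

**(M1)** The spins satisfy the FKG inequality. Hence $\mu^+_\Lambda$ decreases stochastically as $\Lambda$ grows.

**(M2)** The occupied set under $\mu^0_\Lambda$ increases stochastically with $\Lambda$. Inside a box $B$, it is dominated by the occupied set under $\mu^+_B$.

To see (M2), note that given the occupied set, the signs $\sigma_i$ form an Ising ferromagnet. The odds of occupying one more hub $i$ are
$$a\sum_{\sigma_i}\Big\langle\prod_j\Big(\frac{w+\bar w}2+\frac{w-\bar w}2\sigma_i\sigma_j\Big)\Big\rangle,$$
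where $j$ runs over the occupied neighbors. By the Griffiths inequalities and $w+\bar w\ge2$, these odds increase when hubs are occupied or fixed to $+$. Holley's criterion gives (M2).

We also use the random-cluster representation (cf. [10]). Each bond between equal occupied hubs is *open* with probability $1-\bar w/w$, and all other bonds are closed. A closed bond has weight at most $1$. Open clusters not attached to the boundary have independent uniform signs.

### 2.2. The contour estimate

Order the hubs lexicographically, and let $\mathbb H=\{i:i\preceq0\}$. We express the free energy as a conditional probability, as in [11].

**Lemma 1.** *There are numbers $\psi^0,\psi^+$ with $\psi^0=\psi^++h$ such that, for $q\in\{0,+\}$:*

- *(a) $e^{-\psi^q}=\lim_{\Lambda\uparrow\mathbb H}\mu^q_\Lambda(S_0=q)$;*
- *(b) $\Xi^q(D)\le e^{\psi^q|D|}$ for every finite $D$, and $\ln\Xi^q(V)=\psi^q|V|-o(|V|)$ for large boxes $V$;*
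- *(c) $\limsup_{\Lambda\uparrow\mathbb H}\Xi^q(\Lambda\setminus D)/\Xi^q(\Lambda)\le e^{-\psi^q|D|}$ for finite $D\subset\mathbb H$;*
- *(d) $e^{\psi^0}\ge e^h+x^z$ and $e^{\psi^+}\ge e^{-h}+2x^z$.*

*Proof.* The ratio $\Xi^q(\Lambda)/\Xi^q(\Lambda\setminus\{i\})=1/\mu_\Lambda^q(S_i=q)$ is bounded. By (M1) and (M2), it increases with $\Lambda$. We may therefore take (a) as the definition of $\psi^q$.

Build $D$ by adding its hubs in increasing order. Each step multiplies $\Xi^q$ by at most $e^{\psi^q}$. In a large box, all but $o(|V|)$ steps give nearly this factor. This proves (b). Since boundary conditions change only surface terms, $\psi^0=\psi^++h$.

For (c), remove the hubs of $D$ from $\Lambda$ in decreasing order. When $i$ is removed, all hubs of $\Lambda$ below it are still present, and they exhaust $\mathbb H+i$.

Finally, $e^{\psi^0}\ge\Xi^0(\{0\})=1+2x^ze^h$ and $e^{\psi^+}\ge\Xi^+(\{0\})\ge1+x^ze^{-h}$. Combining these with $\psi^0=\psi^++h$ gives (d). ∎

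Let $\partial D$ be the set of bonds with exactly one endpoint in $D$. Let $I_D$ be the event that these bonds are closed and their inner endpoints are all $+$. Let $O_D$ be the event that they are closed and their outer endpoints are all $+$.

**Lemma 2.** *For every $D\subset\Lambda$,*
$$\mu^0_\Lambda(I_D)\le x^{|\partial D|}e^{\psi^0|D|}\frac{\Xi^0(\Lambda\setminus D)}{\Xi^0(\Lambda)},\qquad
\mu^+_\Lambda(O_D)\le x^{|\partial D|}e^{\psi^+|D|}\frac{\Xi^+(\Lambda\setminus D)}{\Xi^+(\Lambda)}.$$

*Proof.* Raise the weights of the closed bonds in $\partial D$ to $1$. This decouples $D$ from its complement. The set $D$ has $(z|D|-|\partial D|)/2$ internal bonds.

On $I_D$, the outside contributes at most $\Xi^0(\Lambda\setminus D)$. The inside contributes $e^{h|D|}x^{|\partial D|}\,\Xi^+(D^\circ)$, where $D^\circ$ consists of the hubs of $D$ with no neighbor outside $D$. Now use Lemma 1(b) and $h+\psi^+=\psi^0$.

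On $O_D$, the inside contributes at most $\Xi^0(D)\le e^{\psi^0|D|}$. Replace it by all-plus spins, whose weight, including $\partial D$, is $e^{h|D|}x^{-|\partial D|}$. The resulting configurations have total normalized weight at most $\Xi^+(\Lambda\setminus D)$. Now use $\psi^0-h=\psi^+$. ∎

The volume factors cancel by Lemma 1(c), whichever phase is stable. Lemma 2 thus plays the role of the chessboard estimate in the method of Kotecký and Shlosman [12].

### 2.3. Counting droplets

A *droplet* is a finite connected set of hubs with connected complement. It satisfies $|D|\le|\partial D|^2$. Define
$$Q(x)=\sum_{D:\ \max D=0}x^{|\partial D|},$$
and let $x_*$ be the radius of convergence of this series.

**Lemma 3.** *We have $x_*\ge1/3$ for $\mathbb Z^d$, $x_*>1/2.68$ for $\mathbb Z^2$, and $x_*\ge(2+\sqrt2)^{-1/2}$ for the triangular lattice. For $x<1/3$,*
$$Q\le\begin{cases}x^4+2x^6+7x^8+0.009\,(3x)^{10}&\text{(LL)},\\ x^6+3x^{10}+2^8x^{12}/(1-4x^2)&\text{(DTL)},\\ x^6+3x^{10}+3^{10}x^{14}/(1-9x^2)&\text{(DSC)}.\end{cases}\tag{2}$$

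*Proof.* We follow Ruelle's counting argument [13]. The set $\partial D$ is a minimal cut, and it meets each plaquette in an even number of bonds. No nonempty proper subset has this parity property, because it would itself be a cut.

Reconstruct $\partial D$ from the $z/2$ bonds that join $0$ to larger hubs. At each step, take the first plaquette met an odd number of times, and add another of its bonds. With plaquettes of length $\ell$ there are at most $\ell-1$ choices, and the last bond is forced. So at most $(\ell-1)^{n-z/2-1}$ droplets have $|\partial D|=n$, and $n$ is even. This gives $x_*\ge1/3$. After listing the droplets with one or two hubs, it also gives the last two lines of (2).

In the plane, droplets correspond to self-avoiding polygons on the dual lattice. The connective constant is below $2.68$ for the square lattice [14] and equals $\sqrt{2+\sqrt2}$ for the honeycomb lattice [15]. This gives the other bounds on $x_*$.

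Each polygon gives two closed nonbacktracking cycles. The Ihara-Bass formula for $\mathbb Z^2$ [16] therefore yields
$$2Q(x)\le-\ln(1-x^2)-\iint_{[0,2\pi]^2}\frac{d\theta\,d\phi}{4\pi^2}\ln\big(1+3x^2-2x\cos\theta-2x\cos\phi\big).$$
At $x=1/3$ the right side equals $\ln(27/8)-4\mathcal G/\pi<0.0502$, where $\mathcal G$ is Catalan's constant. There are $1,2,7$ polygons of lengths $4,6,8$. Subtracting their contribution from $Q(1/3)$ leaves less than $0.009$, which gives the first line of (2). ∎

### 2.4. Two comparisons with the Ising model

The next lemma also applies when $G$ is the honeycomb lattice. It further allows each edge of $G$ to be replaced by any fixed BC subgraph that is symmetric between its two ends. If $W(s,s')$ is the partition function of that subgraph, then $h=\ln y+\frac z2\ln[W(+,+)/W(0,0)]$.

**Lemma 4.** *If $h<0$, and either $G$ is planar or $x<x_*$, then $m=0$.*

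*Proof.* By the FKG inequality, conditioning all hubs to be nonnegative raises the plus measure. The conditioned hubs form an Ising ferromagnet with broken-bond weight $x$ and field $h/2<0$. Its Gibbs state is unique and lies below the zero-field minus state $\nu$.

Plus spins do not percolate under $\nu$. For $x<x_*$, this is the Peierls argument. For planar $G$, percolation of plus spins would imply percolation of minus spins. But infinite clusters of both signs cannot coexist in a periodic, ergodic, positively associated planar measure with finite energy [17].

Finally, by the FKG inequality, $m$ is at most the probability that the origin is joined to distant hubs by plus hubs. This probability tends to zero. ∎

**Lemma 5.** *On the decorated lattices of Section 2.1, $m>0$ for $\Delta=1$ and $T\le1/3$.*

*Proof.* We adapt Wells' inequality [18]. At these parameters, $A=W_2/W_0>16$ and $W_1/W_0<2$. The bond weight is $\exp(J'ss'+K's^2s'^2)$, with $J'=\frac12\ln A$ and $K'=\frac12\ln(w\bar w)>0$.

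Replace $s^2s'^2$ by $(s^2-\frac12)(s'^2-\frac12)$. This changes the weight of an occupied hub to $yA^{z/4}\ge yA\ge\frac12$. The single-site measure then has $P(S^2=1)\ge\frac12$.

Take an independent Ising system $\tau_i=\pm2^{-1/2}$ with coupling $J'$ and plus boundary conditions. Put $\xi=S+\tau$ and $\eta=S-\tau$. Then
$$SS'+\tau\tau'=\tfrac12(\xi\xi'+\eta\eta'),\qquad S^2-\tfrac12=\xi\eta.$$
So the joint Boltzmann factor expands in $\xi,\eta$ with nonnegative coefficients.

The single-site average of $\xi^k\eta^l$ is symmetric in $k,l$ and vanishes for odd $k+l$. For even $k-l\ge0$, it is the average of $(S^2-\frac12)^l\xi^{k-l}$. This is nonnegative, because $P(S^2=1)\ge\frac12$ and the conditional mean of $\xi^{k-l}$ is at least $1$ when $S^2=1$ and at most $1$ when $S=0$.

Hence $\langle\eta_0\rangle\ge0$, that is, $m\ge\langle\tau_0\rangle$. The effective Ising coupling $J'/2>\ln2$ exceeds Onsager's critical value. Since $G$ contains $\mathbb Z^2$, we get $\langle\tau_0\rangle>0$. ∎

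## 3. Results and discussion

### 3.1. Phase diagrams

**Theorem 1.** *Consider a decorated hypercubic or triangular lattice. Fix $x_1<x_*$ and suppose $x\le x_1$.*

- *(a) Either $m=0$ or $m\ge m_0$, where $m_0>0$ depends only on $G$ and $x_1$.*
- *(b) If $(1-2Q(x))(e^h+x^z)>1$, then $m>0$.*
- *(c) If $(1-Q(x))(e^{-h}+2x^z)>1$, then $m=0$.*

*Proof.* (a) Assume $m>0$, and work under $\mu^+_V$ in a large box $V$. Let $C$ be the open cluster of the exterior, so that $\mathbb E|C\cap V|/|V|\to m$. Call the components of $G\setminus C$ *holes*. They are mutually nonadjacent droplets.

Put $\Phi=\psi^+|V|-\ln\Xi^+(V)=o(|V|)$. Lemmas 1(b) and 2 give $\mu_V^+(O_D)\le x^{|\partial D|}e^\Phi$ for every $D\subset V$. We apply this to unions of holes.

Choose $x_2\in(x_1,x_*)$ and put $t=\ln(x_2/x_1)$. Let $N_R$ be the total perimeter of the holes with $|\partial D|\ge R$. Let $Q_R$ be the part of the series $Q$ of degree at least $R$. Summing over families of such holes gives
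$$\mathbb E\,e^{tN_R}\le\exp\big(\Phi+|V|Q_R(x_2)\big).$$
By Jensen's inequality,
$$\limsup_V\ \mathbb EN_R/|V|\le\epsilon(R):=Q_R(x_2)/t,$$
and $\epsilon(R)$ decays exponentially. Since $|D|\le|\partial D|^2$, holes with $R\le|\partial D|<R'$ fill an expected fraction of $V$ that is asymptotically at most $\delta(R)=\sum_{n\ge R}n\,\epsilon(n)$.

Next, let $i$ lie in a hole with $|\partial D|\ge R'$, and let $B$ be a box centered at $i$. Either $B$ contains a bond of $\partial D$, or $B$ misses $C$. The first alternative affects an expected fraction at most $|B|\epsilon(R')$ of the hubs.

Given the second alternative, the sum $\sum_BS_j$ is symmetrically distributed. By (M1), the second alternative therefore has probability at most $2\mu^+(\sum_BS_j\le0)$. This tends to zero as $B$ grows, since $\mu^+$ is ergodic and $m>0$.

Let $R'\to\infty$ and then $|B|\to\infty$. It follows that all holes with $|\partial D|\ge R$ together fill a fraction at most $\delta(R)$.

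The remaining holes have total volume at most $R\sum|\partial D|\le zR|C\cap V|+o(|V|)$. Therefore
$$1\le m+zRm+\delta(R).$$
Choosing $R$ with $\delta(R)\le\frac12$ proves (a).

Every connected set of non-plus hubs lies in a hole, and $\delta(R)\to0$. So we have also shown that *when $m>0$, all non-plus clusters are finite under $\mu^+$*.

(b) Assume $m=0$, and work under $\mu^0_\Lambda$ with $\Lambda\uparrow\mathbb H$. Given the occupied set, the probability that the open cluster of $0$ leaves a box $B$ is at most the Ising magnetization at $0$ with plus spins outside $B$. This magnetization increases with the occupied set. By (M2), its average is at most $\langle S_0\rangle^+_B$, which tends to $m=0$ as $B$ grows.

If $0$ is occupied and its cluster stays in $B$, fill in the finite components of the complement of that cluster. The result is a droplet $D$ with $\max D=0$, for which $I_D$ or its spin reversal occurs. Lemmas 1(a), 1(c), and 2 give
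$$1-e^{-\psi^0}\le2Q.$$
With Lemma 1(d), this yields $(1-2Q)(e^h+x^z)\le1$.

(c) Assume $m>0$, and work under $\mu^+_\Lambda$ with $\Lambda\uparrow\mathbb H$. By (M1) and the last observation in (a), the non-plus cluster of $0$ leaves a large box with uniformly small probability. If $S_0\ne+$ and the cluster stays in the box, filling it gives a droplet $D$ with $\max D=0$ for which $O_D$ occurs. Hence $1-e^{-\psi^+}\le Q$. Lemma 1(d) then yields $(1-Q)(e^{-h}+2x^z)\le1$. ∎

Parts (b) and (c) enclose the phase boundary between two explicit curves. The next theorem collects the consequences.

**Theorem 2.**

*(a) For LL, DTL, and DSC, let $T_1=0.27$, $0.33$, and $0.21$, respectively. For $T\le T_1$ and all $\Delta$, either $m=0$ or $m\ge m_0>0$. Every transition in this range is first-order.*

*(b) There is a double transition at $\Delta=1.34$ for LL, and at $\Delta=1.51$ for DTL and DSC. The lowest transition is first-order, and its temperature satisfies*
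$$T_{c1}\in[0.215,0.235]\ \text{(LL)},\qquad[0.187,0.190]\ \text{(DTL)},\qquad[0.187,0.195]\ \text{(DSC)}.$$

*(c) Every decorated hypercubic or triangular lattice is reentrant. As $T\to0$, its first-order line obeys*
$$e^{-K\Delta_c}\Big(\frac{W_2}{W_0}\Big)^{z/2}=1+\Big(\frac{W_1^2}{W_0W_2}\Big)^{z/2}+O(x^{2z-2}).\tag{3}$$
*In particular,*
$$\Delta_c(T)=\frac Z2+\frac{z}{z+2}\,T\,e^{-4K/(z+2)}\,(1+o(1)).\tag{4}$$

*Proof.* For $1\le\Delta<2$, the definitions give
$$Th\le-\frac{z+2}2\Big(\Delta-\frac Z2\Big)+\frac z2T\ln\big(1+e^{-K(2-\Delta)}+e^{-4K}\big),\tag{5}$$
$$w\ge\frac{1+e^{K(2-\Delta)}}{\big(1+e^{-K(\Delta-1)}+e^{-K(\Delta+1)}\big)^2}.\tag{6}$$
The right side of (5) increases with $T$, and that of (6) decreases.

At fixed $T$, the derivative $\partial_y\ln w$ is a positive multiple of a linear function of $y$ that is positive at $y=0$. So the minimum of $w$ over an interval of $\Delta$ is attained at an endpoint.

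**Table 1.** Values used in the proof of part (a).

| | LL | DTL | DSC |
|---|---|---|---|
| $T_1$ | 0.27 | 0.33 | 0.21 |
| $\Delta_1$ | 1.35 | 1.56 | 1.52 |
| Right side of (5) at $(T_1,\Delta_1)$ | −0.0034 | −0.0084 | −0.019 |
| Right side of (6) at $(T_1,\Delta_1)$ | 7.46 | 3.421 | 9.22 |
| Right side of (6) at $(T_1,1)$ | 10.4 | 5.41 | 29.5 |
| Upper bound on $x_*^{-2}$ | 7.19 | 3.415 | 9 |

(a) By Table 1, $x\le x_1<x_*$ throughout the region $T\le T_1$, $1\le\Delta\le\Delta_1$. Theorem 1(a) applies there. Lemma 4 gives $m=0$ at $\Delta_1$, and Lemma 5 gives $m>0$ at $\Delta=1$. Monotonicity in $\Delta$ covers all other anisotropies.

**Table 2.** Values used in the proof of part (b).

| | LL | DTL | DSC |
|---|---|---|---|
| $\Delta$ | 1.34 | 1.51 | 1.51 |
| $T_a$ | 0.215 | 0.187 | 0.187 |
| Right side of (5) at $T_a$ | −0.00048 | −0.00059 | −0.00059 |
| $T_b$ | 0.235 | 0.190 | 0.195 |
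| $h$ at $T_b$ | 0.01868 | 0.00670 | 0.02604 |
| $x^2$ at $T_b$ | 0.08621 | 0.08041 | 0.08626 |
| Bound (2) on $Q$ at $T_b$ | 0.01164 | 0.00064 | 0.0101 |
| $(1-2Q)(e^h+x^z)$ at $T_b$ exceeds | 1.002 | 1.005 | 1.006 |

(b) By Table 2 and Lemma 4, $m=0$ for all $T\le T_a$. By Theorem 1(b), $m>0$ at $T_b$. At high temperature $m=0$ again. Since $T_b<T_1$, the lowest transition is first-order by (a).

(c) Fix any $\Delta_1\in(Z/2,2)$. For small $T$, the argument of (a) places a first-order transition in $[1,\Delta_1]$, and $x\to0$ uniformly on this interval.

By continuity, neither strict inequality in Theorem 1 holds at $\Delta_c$. Since $Q=x^z+O(x^{2z-2})$, this forces $e^h=1+x^z+O(x^{2z-2})$, which is (3).

Equation (1) now gives $K(\Delta_c-Z/2)\to0$, and so $x^z=O(e^{-KZ/2})$. Because $2-Z/2=4/(z+2)<Z/2$, expanding (1) gives (4). ∎

The enclosure is very narrow at low temperature. At $T=0.15$, Theorem 1 and (2) give
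$$1.334471\le\Delta_c\le1.334473\ \ \text{(LL)},\qquad 1.504036\le\Delta_c\le1.504038\ \ \text{(DTL, DSC)}.$$
For LL, the two endpoints have $10^4h=2.26$ and $1.87$, with $10^4x^4=2.057$ and $10^4Q<2.123$. For DTL and DSC, they have $10^5h=8.2$ and $3.0$, with $10^5x^6=5.42$ and $10^5Q<6.45$.

The base lattice enters (3) only through $z$. Thus DTL and DSC, despite their different dimensions, share the same first-order line up to $O(x^{10})$.

### 3.2. Which nonregular lattices are reentrant

Consider a connected periodic lattice in $d\ge2$ at $\Delta=Z/2$. It satisfies the *Peierls condition* if every finite modification of a uniform configuration raises the energy by at least a fixed positive multiple of the number of bonds joining unequal spins.

Let $\varepsilon_{\rm FM}$ and $\varepsilon_{\rm ZS}$ be the lowest excitation energies above $S\equiv+1$ and $S\equiv0$. Let $n_{\rm FM}$ and $n_{\rm ZS}$ count these excitations per site. Under the Peierls condition, Pirogov-Sinai theory and its low-temperature expansion [2, 3] give a first-order line with
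$$\Delta_c=\frac Z2+T\big(n_{\rm FM}e^{-K\varepsilon_{\rm FM}}-n_{\rm ZS}e^{-K\varepsilon_{\rm ZS}}\big)+o\big(Te^{-K\min(\varepsilon_{\rm FM},\varepsilon_{\rm ZS})}\big).\tag{7}$$

The argument of [7] compares only single-spin excitations, whose energies are $z_{\min}-Z/2$ and $Z/2$. Here $z_{\min}$ is the smallest coordination number. This comparison is justified on a large class of planar lattices.

**Theorem 3.** *Suppose that every face of a periodic planar lattice is bounded by a cycle of length $g$, and that every other cycle is longer. If the lattice is nonregular, it is reentrant.*

*Proof.* Euler's formula gives $Z/2=g/(g-2)$. Take a finite occupied set with $k$ components. In the subgraph it induces, let $\ell_{\rm out}$ and $\ell_f$ be the boundary lengths of the outer face and of the bounded faces. Let $b$ count the bonds between opposite signs. Euler's formula gives, at $\Delta=Z/2$,
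$$H=\frac{gk+\ell_{\rm out}+\sum_f(\ell_f-g)}{g-2}+2b.\tag{8}$$

A face of the original lattice contributes zero. Any other bounded face has $\ell_f>g$, and so $\ell_f-g\ge\ell_f/(g+1)$.

An occupied site with a vacant neighbor is isolated, or lies on the outer face, or lies on one of these new faces. Since coordination numbers are bounded, (8) proves the Peierls condition above $S\equiv0$.

For a modification of $S\equiv\pm1$, apply (8) inside a large filled disc and subtract its value for the unmodified disc. The term $\ell_{\rm out}$ and one component cancel, and the same estimate applies.

By (8), $\varepsilon_{\rm ZS}=Z/2$. On a nonregular lattice, $\varepsilon_{\rm FM}\le z_{\min}-Z/2<Z/2$. Equation (7) now gives $\Delta_{\rm crit}=Z/2$ and $\Delta_c(T)>Z/2$ for small $T$. ∎

Theorem 3 covers the dice, Union Jack, and Cairo lattices. It also covers the square, triangular, and honeycomb lattices with any fixed positive number of spins inserted in series on each edge.

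In general, however, a cluster of occupied sites can cost less than a vacancy. Take the honeycomb lattice and replace each edge $ij$ by a complete graph $K_4$, with one of its vertices joined to $i$ and another joined to $j$. The result is a periodic planar lattice with coordination numbers $3$ and $4$. It has $7$ sites and $12$ bonds per hub, so $Z/2=12/7$.

**Theorem 4.** *On this nonregular lattice, $\Delta_{\rm crit}=Z/2=12/7$. Yet $m=0$ for every $T>0$ and every $\Delta\ge12/7$. The lattice is therefore not reentrant.*

*Proof.* Set $\Delta=12/7$ and $u=e^{-K/7}$. A state of $K_4$ with $N$ occupied sites and total spin $M$ has weight $u^{12N-7(M^2-N)/2}$. Adjacent plus hubs multiply this by $u^{-7\sigma}$, where $\sigma$ is the sum of the two attached spins. Listing the $81$ states gives
$$W(0,0)=1+2u^6+8u^{12}+8u^{15}+12u^{17}+12u^{31}+24u^{43}+8u^{48}+6u^{62},$$
$$\begin{aligned}u^8W(+,+)={}&1+u^8+2u^9+u^{11}+2u^{13}+2u^{16}+4u^{18}+4u^{20}\\&+2u^{25}+2u^{27}+u^{28}+2u^{30}+8u^{32}+4u^{37}+5u^{39}+2u^{42}\\&+6u^{44}+4u^{46}+8u^{51}+5u^{56}+6u^{58}+2u^{65}+6u^{70}+u^{84}.\end{aligned}$$

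For $0<u<1$, the weighted arithmetic-geometric mean inequality gives
$$u^8+2u^9+u^{11}\le\tfrac{11}6u^6+\tfrac{13}6u^{12}<2u^6+2u^{12}.$$
Remove these terms and the constants. Each polynomial then has $76$ monomials left, counted with multiplicity. Sort them by exponent. The exponents in $W(0,0)$ form the following blocks:

| Positions | 1–6 | 7–14 | 15–26 | 27–38 | 39–62 | 63–70 | 71–76 |
|---|---|---|---|---|---|---|---|
| Exponent in $W(0,0)$ | 12 | 15 | 17 | 31 | 43 | 48 | 62 |
| Least exponent in $u^8W(+,+)$ | 13 | 18 | 27 | 32 | 44 | 58 | 70 |

Hence $u^8W(+,+)<W(0,0)$ at every temperature. Since $z=3$ and $y=u^{12}$, this says $h<0$. Lemma 4 gives $m=0$, and monotonicity extends this to all $\Delta\ge12/7$.

It remains to identify $\Delta_{\rm crit}$. Split $H$ into blocks. Each block consists of one $K_4$, its two attaching bonds, and one third of the crystal-field energy of each of its hubs.

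- If the two hubs are equal, the polynomials show that the block has energy $0$ when uniform and at least $6/7$ otherwise.
- If exactly one hub is occupied, the energy is at least $4/7+6/7-1=3/7$.
- If the hubs are opposite, the energy is at least $1$. Indeed, satisfying both attaching bonds requires both signs in $K_4$, at a cost of at least $31/7$.

The Peierls condition therefore holds, and (7) gives $\Delta_{\rm crit}=12/7$. ∎

On this lattice a single vacancy costs $9/7$ and a single occupied site costs $12/7$, so the single-spin test predicts reentrance. The prediction fails because occupying an entire $K_4$ costs only $6/7$.

### 3.3. The tricritical point and the turning point

Theorem 2(a) excludes a TCP at $T\le0.27$, $0.33$, and $0.21$ for LL, DTL, and DSC. The estimates in [7] are $0.309(2)$, $0.481(2)$, and $0.569(4)$. They were obtained by identifying the TCP with the point where reentrance disappears.

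Numerical recursion on hierarchical lattices places the TCP below that point [6]. We now prove that the two points can differ on a periodic planar lattice.

**Theorem 5.** *Attach $n$ pendant spins to every site of the square lattice, with $n$ sufficiently large. For $\Delta\ge3+1.5\ln n$, the magnetization vanishes continuously at every transition. For $3+1.5\ln n\le\Delta\le1.9\ln n$, there is order at $T=2$ and none for $T\le1.5$. Thus the turning point and part of the reentrant branch lie on the continuous line.*

*Proof.* Summing over the pendant spins gives exactly the square-lattice BC model with anisotropy
$$\Delta'=\Delta-nT\ln(W_1/W_0).$$

We use Theorems 1.1 and 1.2 of [4]. At fixed $\lambda=\Delta'/T$, the square-lattice model has a transition at some $K_c(\lambda)$. The function $K_c$ is continuous and tends to the Ising value $0.4406\ldots$ as $\lambda\to-\infty$. Moreover, $m=0$ at $K_c(\lambda)$ when $\lambda\le\ln4$.

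Lemma 4, applied to the square lattice itself, shows that order requires $\Delta'\le2$. Every ordered point with $T>1.45$ therefore has $\lambda<\ln4$, so the ordered region is open in this range. Since $m$ is upper semicontinuous, it tends to zero at the boundary of that region.

For $T\le1.5$ and $\Delta\ge3+1.5\ln n$,
$$nT\ln(W_1/W_0)\le nTe^{-K(\Delta-1)}\le1.5\,e^{-4/3}<1.$$
Hence $\Delta'>2$ and there is no order. All transitions at such $\Delta$ thus occur at $T\ge1.5$ and are continuous.

At $T=2$ and $\Delta=1.9\ln n$, the term $nT\ln(W_1/W_0)$ grows like $n^{0.05}$. So $\Delta'\to-\infty$ as $n\to\infty$. Since $K=1/2$ exceeds the Ising critical value, the system is ordered for large $n$. ∎

The same mapping and [4] show that this lattice has a first-order line at low temperature. That line ends before the turning point is reached.

## 4. Conclusions

We proved reentrance on all decorated hypercubic lattices, on the decorated triangular lattice, and on all nonregular periodic planar lattices whose faces are exactly their shortest cycles. For LL, DTL, and DSC, we established the double transition at the simulated anisotropies and proved first-order behavior in explicit temperature ranges. Their low-temperature phase boundary is given by (3), with an enclosure of width $2\times10^{-6}$ at $k_BT/J=0.15$.

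Nonregularity alone does not imply reentrance. What matters at low temperature is the cheapest excitation of each phase, which may be a cluster. The turning point of the phase boundary is also not in general a TCP.

For LL, DTL, and DSC, we have only bounded the tricritical temperature from below. We have not proved the continuity of the upper transition or the Ising values of its exponents. Theorem 5 does not refute the tricritical estimates of [7] for these three lattices, but it shows that they need a test independent of the turning point.
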